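\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\pw}{\overline{p}_{\omega}}
\newcommand{\Pw}{\overline{P}_{\omega}}
\newcommand{\PP}{\oplus\mathsf{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Overpartitions related to $\omega(q)$ modulo $8$]{Overpartitions related to $\omega(q)$ modulo $8$:\\ congruences and computational hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P83; Secondary 11P81, 11Y16, 68Q17}

\begin{abstract}
Andrews, Dixit, Schultz and Yee introduced an overpartition function $\pw(n)$ attached to the mock theta function $\omega(q)$, and described it modulo $4$ by sums of two squares. We show that a description of this kind cannot extend to the modulus $8$ unless the polynomial hierarchy collapses. Deciding whether $8$ divides $\pw(n)$ is $\PP$-complete under randomized reductions, even when $n$ is given with its prime factorization. This remains true on every arithmetic progression that contains a multiple of $4$, while on every other progression the problem is solvable in polynomial time. The proof rests on a formula for $\pw(n)$ modulo $8$, valid for all $n$. The same formula yields the complete list of congruences $\pw(An+B)\equiv0\pmod 8$, and shows that $8$ divides $\pw(n)$ for almost all $n$.
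\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Congruences for partition functions are usually traced back to modular forms or to mock theta functions. Much less is known about generating functions that lie outside these two classes. The present paper concerns one such function. We assume $|q|<1$ and write
\begin{align*}
(a)_n=(a;q)_n:=(1-a)(1-aq)\cdots(1-aq^{n-1}),\qquad (a)_\infty=(a;q)_{\infty}:=\lim_{n\to\infty}(a;q)_n.
\end{align*}

Andrews, Dixit and Yee \cite{ady} found that $q\omega(q)$, where $\omega(q)$ is the third order mock theta function, enumerates the partitions whose odd parts are all less than twice the smallest part. Andrews, Dixit, Schultz and Yee \cite{adsy} then considered the number $\pw(n)$ of overpartitions of $n$ that obey the same rule and have their smallest part overlined. Thus
\begin{equation}\label{gf}
\Pw(q):=\sum_{n=1}^{\infty}\pw(n)q^n=\sum_{n=1}^{\infty}\frac{q^n(-q^{n+1};q)_n(-q^{2n+2};q^2)_{\infty}}{(1-q^n)(q^{n+1};q)_n(q^{2n+2};q^2)_{\infty}}.
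\end{equation}
They expressed $\Pw(q)$ modulo $4$ through theta series, deduced that
\begin{equation*}
\pw(4n+3)\equiv\pw(8n+6)\equiv0\pmod 4,
\end{equation*}
and posed two problems. Both have been solved. Bringmann, Jennings-Shaffer and Mahlburg \cite{bjm} determined the modular behavior of $\Pw(q)$, which is that of a mock modular form of higher depth. The conjecture on a double Lambert series was proved by Fang \cite{fang} and by Cui and Tang \cite{cuitang}.

These results leave open how far the arithmetic of $\pw(n)$ resembles that of a modular form. For a holomorphic modular form of integral weight, the $n$th coefficient modulo a fixed integer is governed by the Frobenius classes of the prime factors of $n$ in a fixed number field \cite{serre}. It can therefore be found quickly once $n$ is factored. For Ramanujan's $\tau(n)$ even the exact value can then be found in polynomial time \cite{ec}, and the hardness results of Bach and Charles \cite{bc} for eigenforms reflect only the difficulty of factoring. By \cite{adsy}, the residue of $\pw(n)$ modulo $4$ is just as accessible. We shall see that this stops at the next power of $2$.

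Let $d(n)$ be the number of divisors of $n$. For $D\in\{-4,-8,8\}$, put
\begin{equation*}
\rho_D(n):=\sum_{t\mid n}\left(\frac{D}{t}\right),
\end{equation*}
and let $\lambda(n)$ be the number of factorizations $n=ab$ in which $a$ is odd, $b$ is even and $0<a<b$. Finally, let $\epsilon(n)$ be $1$, $3$ or $-2$ according as $n$ is an odd square, an even square or twice a square, and let $\epsilon(n)=0$ otherwise.

\begin{theorem}\label{formula}
For every positive integer $n$ we have, modulo $8$,
\begin{align}
\pw(n)&\equiv\rho_{-4}(n) &&\text{if $n\equiv1\pmod4$},\label{f1}\\
\pw(n)&\equiv2d(n) &&\text{if $n\equiv3\pmod4$},\label{f3}\\
\pw(2n)&\equiv(-1)^n\rho_{-4}(n)+2\rho_{-8}(n)+\epsilon(n)+4\lambda(n).\label{f2}
\end{align}
\end{theorem}

The term $4\lambda(n)$ is invisible modulo $4$. It depends on the relative sizes of the divisors of $n$, and this turns out to be enough to encode arbitrary counting problems. Recall that $\PP$ is the class of problems that ask for the parity of the number of solutions of a problem in $\mathsf{NP}$. A complete problem for it is to find the parity of the number $\#\Phi$ of satisfying assignments of a $3$-CNF formula $\Phi$; see \cite[Chapter 17]{ab}. Integers are always written in binary. Our main result is the following.

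\begin{theorem}\label{hard}
Fix positive integers $A$ and $B$ with $4\mid B$. There is a randomized algorithm, always correct and running in expected polynomial time, which turns a $3$-CNF formula $\Phi$ into a positive integer $n\equiv B\pmod A$, together with its prime factorization, such that
\begin{equation}\label{encode}
\pw(n)\equiv4\cdot\#\Phi\pmod 8.
\end{equation}
Consequently, for factored integers $n$ in a fixed arithmetic progression, deciding whether $8\mid\pw(n)$ is $\PP$-complete under such reductions if the progression contains a multiple of $4$. Otherwise it can be done in polynomial time.
\end{theorem}

By Toda's theorem \cite{toda}, a randomized polynomial time algorithm for $\pw(n)$ modulo $8$ would place the whole polynomial hierarchy in $\mathsf{BPP}$. Barring this, the residue has no efficiently computable description in terms of the prime factors of $n$. In particular, it has none by Frobenius classes in a fixed number field. We do not know of an earlier result of this kind for a partition function from the literature on congruences.

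Theorem \ref{hard} also shows, unconditionally, that there is no congruence modulo $8$ on a progression containing a multiple of $4$. With Theorem \ref{formula}, this allows us to find all congruences modulo $8$. Since a progression can be split into subprogressions, it is enough to treat the case $16\mid A$. We write $v_\ell$ for the $\ell$-adic valuation.

\begin{theorem}\label{class}
Let $16\mid A$ and $1\le B\le A$. Let $g$ be the product of $\ell^{v_\ell(B)}$ over the odd primes $\ell$ with $v_\ell(B)<v_\ell(A)$. Put $\kappa=1$ if some term $An+B$ has the form $gs^2$ or $2gs^2$, and $\kappa=2$ otherwise. Then
\begin{equation*}
\pw(An+B)\equiv0\pmod8\qquad\text{for all $n\ge0$}
\end{equation*}
if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $B\equiv14\pmod{16}$;
\item[(b)] $B\equiv3\pmod4$ or $B\equiv6\pmod{16}$, and $4\mid\kappa\,d(g)$;
\item[(c)] $B\equiv1\pmod4$ or $B\equiv2\pmod{8}$, and $8\mid\kappa\,\rho_{-4}(g)$.
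\end{enumerate}
\end{theorem}

\noindent
For example,
\begin{equation*}
\pw(16n+14)\equiv\pw(36n+15)\equiv\pw(36n+21)\equiv\pw(36n+33)\equiv0\pmod 8.
\end{equation*}
Although the multiples of $4$ carry no such congruence, the nonzero residues among them are rare.

\begin{theorem}\label{density}
The integers $n$ with $8\mid\pw(n)$ have natural density $1$.
\end{theorem}

Several of our tools have precedents. A triple sum for $\Pw(q)$, different from ours, is the starting point of \cite{bjm}. Sums over the divisors below $\sqrt n$ occur in the Kronecker--Hurwitz relations, and Beckwith, Raum and Richter \cite{brr} exploited such sums to restrict congruences for class numbers. Hardness of binary quadratic problems goes back to Manders and Adleman \cite{ma}. Encoding a subset sum problem in the logarithms of random primes is a folklore device, often attributed to Kilian and Parberry, for showing that it is hard to find a divisor in a prescribed interval. What is new here is that such a divisor problem occurs inside $\pw(n)$.

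The plan of the paper is the following. Section \ref{prelim} lists the known results that we use. In Section \ref{triple} we write $\Pw(q)$ as a triple sum divided by a theta function. In Section \ref{mod8} we compare this sum with a formula for sums of three squares, and obtain Theorem \ref{formula}. Theorem \ref{hard} is proved in Section \ref{complexity}, and Theorems \ref{class} and \ref{density} in Section \ref{cong}.

\section{Preliminaries}\label{prelim}
We need two $q$-series identities, for which see \cite{andrewsbook}. The first is the finite $q$-binomial theorem in the form
\begin{equation}\label{qbin}
\sum_{j=-n}^{n}\frac{(q)_{2n}}{(q)_{n-j}(q)_{n+j}}z^jq^{j^2/2}=(-zq^{1/2})_n(-q^{1/2}/z)_n.
\end{equation}
The second is Heine's transformation: for $|b|,|z|<1$,
\begin{equation}\label{heine}
\sum_{k=0}^\infty\frac{(a)_k(b)_k}{(q)_k(c)_k}z^k=\frac{(b)_\infty(az)_\infty}{(c)_\infty(z)_\infty}\sum_{k=0}^\infty\frac{(c/b)_k(z)_k}{(q)_k(az)_k}b^k.
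\end{equation}
Ramanujan's theta functions $\phi(q)=\sum_{n\in\mathbb Z}q^{n^2}$ and $\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}$ satisfy
\begin{equation}\label{theta}
\phi(-q)=\frac{(q)_\infty}{(-q)_\infty},\qquad\phi(q)=\phi(q^4)+2q\psi(q^8).
\end{equation}
We also use the classical expansions
\begin{equation}\label{binary}
\phi(q)^2=1+4\sum_{n=1}^\infty\rho_{-4}(n)q^n,\qquad\phi(q)\phi(q^2)=1+2\sum_{n=1}^\infty\rho_{-8}(n)q^n.
\end{equation}
Every ideal of $\mathbb Z[\sqrt2]$ has a totally positive generator, unique up to powers of $3+2\sqrt2=(2+\sqrt2)/(2-\sqrt2)$. Hence, for $n\geq1$,
\begin{equation}\label{real}
\#\{(x,y)\in\mathbb Z^2:\ x^2-2y^2=n,\ -x<2y\le x\}=\rho_8(n).
\end{equation}

Let $r_3(n)$ be the coefficient of $q^n$ in $\phi(q)^3$. Cubing the second identity in \eqref{theta} gives
\begin{equation}\label{r3}
r_3(4n)=r_3(n),\qquad\sum_{n\text{ odd}}r_3(2n)q^n=12q\,\phi(q^2)\psi(q^4)^2.
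\end{equation}
The following formula is due to Andrews \cite{andrews86} and Crandall \cite{crandall}; see also Mortenson \cite{mortenson}. For $N\ge1$,
\begin{equation}\label{ac}
(-1)^{N+1}r_3(N)=6\sum_{\substack{x,y\ge1\\ xy=N}}(-1)^{x+y}+4\sum_{\substack{x,y,z\ge1\\ xy+yz+zx=N}}(-1)^{x+y+z}.
\end{equation}

Two analytic results are required. By the prime number theorem for a fixed modulus $A$ \cite[Chapter 20]{davenport}, there are constants $c_A\ge1/A$ and $c>0$ such that
\begin{equation}\label{pnt}
\#\{p\le x:\ p\text{ prime},\ p\equiv1\ (\mathrm{mod}\ A)\}=c_A\operatorname{li}(x)+O_A\big(xe^{-c\sqrt{\log x}}\big).
\end{equation}
Next, let $H(x,y,2y)$ count the integers up to $x$ that have a divisor in $(y,2y]$. There is an absolute constant $c'>0$ such that
\begin{equation}\label{ford}
H(x,y,2y)\ll x(\log y)^{-c'}\qquad(3\le y\le\sqrt x);
\end{equation}
see Ford \cite{ford}, who determines the exact order of magnitude.

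We end with a simple observation.

\begin{lemma}\label{chars}
Let $m$ be odd and $D\in\{-4,-8,8\}$. The numbers $\rho_D(m)$ and $d(m)$ are odd if $m$ is a square, and even otherwise. If $\left(\frac Dm\right)=-1$, then $\rho_D(m)=0$. If $\left(\frac Dm\right)=1$ and $m$ is not a square, then $\rho_D(m)\equiv d(m)\pmod4$.
\end{lemma}
\begin{proof}
Both functions are multiplicative. At an odd prime power $\ell^e$ both are odd if $e$ is even. If $e$ is odd, then $d(\ell^e)=e+1$, while $\rho_D(\ell^e)$ is $e+1$ or $0$ according as $\left(\frac D\ell\right)$ is $1$ or $-1$. This gives the first two assertions. For the third, if at least two exponents in $m$ are odd, then $4$ divides both numbers. If $\ell^e$ is the only prime power with an odd exponent, then $\left(\frac D\ell\right)=1$, and both numbers are odd multiples of the even number $e+1$.
\end{proof}

\section{The generating function of $\pw(n)$}\label{triple}
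For nonnegative integers $r,k,l$, put
\begin{equation*}
Q(r,k,l):=2r^2+2r(k+l)+kl,\qquad w(r,k,l):=2^{1-\nu},
\end{equation*}
where $\nu$ is the number of zeros among $r,k,l$. Both are symmetric in $k$ and $l$. For $n\ge1$ the equation $Q=n$ has finitely many solutions, and we define
\begin{equation}\label{cn}
c(n):=\sum_{Q(r,k,l)=n}(-1)^r\,w(r,k,l).
\end{equation}
We also put
\begin{equation*}
T:=\sum_{r=1}^\infty(-1)^rq^{2r^2},\qquad\text{so that}\qquad\phi(-q^2)=1+2T.
\end{equation*}

\begin{theorem}\label{ternary}
We have
\begin{equation}\label{tern}
\phi(-q^2)\,\Pw(q)=-\frac T2+\sum_{n=1}^\infty c(n)q^n.
\end{equation}
\end{theorem}
\begin{proof}
Using \eqref{theta} and $(q)_{2n}=(q)_n(-q)_n(q;q^2)_n$, we rewrite \eqref{gf} as
\begin{equation*}
\phi(-q^2)\Pw(q)=\sum_{n=1}^\infty\frac{q^n(q)_{n-1}(-q;q^2)_n}{(-q)_n(q;q^2)_n}=\sum_{n=1}^\infty q^n(q)_{n-1}(q)_n\frac{(-q;q^2)_n}{(q)_{2n}}.
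\end{equation*}
Set $z=i$ in \eqref{qbin}. The terms with odd $j$ cancel in pairs, and we are left with
\begin{equation*}
\frac{(-q;q^2)_n}{(q)_{2n}}=\sum_{|2r|\le n}\frac{(-1)^rq^{2r^2}}{(q)_{n-2r}(q)_{n+2r}}.
\end{equation*}
Therefore
\begin{equation}\label{gam}
\phi(-q^2)\Pw(q)=\sum_{n=1}^\infty\frac{q^n}{1-q^n}+2\sum_{r=1}^\infty(-1)^rq^{2r^2}\gamma_{2r},
\qquad
\gamma_j:=\sum_{n=j}^\infty\frac{q^n(q)_{n-1}(q)_n}{(q)_{n-j}(q)_{n+j}}.
\end{equation}
For $j\ge1$, apply \eqref{heine} with $a=q^j$, $b=q^{j+1}$, $c=q^{2j+1}$ and $z=q$ to get
\begin{align*}
\gamma_j&=\frac{q^j(q)_{j-1}(q)_j}{(q)_{2j}}\sum_{k=0}^\infty\frac{(q^j)_k(q^{j+1})_k}{(q)_k(q^{2j+1})_k}q^k
=\frac{q^j}{1-q^j}\sum_{k=0}^\infty\frac{1-q^j}{1-q^{j+k}}\,q^{(j+1)k}
=\sum_{k\ge0,\ l\ge1}q^{j(k+l)+kl}.
\end{align*}
Substituting this into \eqref{gam}, we find that
\begin{equation*}
\phi(-q^2)\Pw(q)=\sum_{k,l\ge1}q^{Q(0,k,l)}+2\sum_{r,l\ge1}(-1)^rq^{Q(r,0,l)}+2\sum_{r,k,l\ge1}(-1)^rq^{Q(r,k,l)}.
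\end{equation*}
By the symmetry in $k$ and $l$, the right side is the contribution to $\sum c(n)q^n$ of the triples with at most one zero entry. The remaining triples with $Q>0$ are the $(r,0,0)$, and they contribute $T/2$.
\end{proof}

\section{The function $\pw(n)$ modulo $8$}\label{mod8}
We first count the solutions of $Q=n$ without the sign $(-1)^r$. We then show that, modulo $8$, the effect of the sign comes down to the solutions on the planes $k=l$, $k=0$ and $l=0$.

For $j=0,1,2$, we define $N_j(n)$ as a sum of the weights $w(r,k,l)$ over solutions of $Q=n$. For $N_0$ we take $k$ and $l$ even, for $N_1$ we take $k$ odd and $l$ even, and for $N_2$ we take $k$ and $l$ odd. The solutions with $k$ even and $l$ odd also have total weight $N_1(n)$. Since $Q\equiv kl\pmod2$, we have $N_0(n)=N_1(n)=0$ for odd $n$, and $N_2(n)=0$ for even $n$.

\begin{lemma}\label{unsigned}
For $n\ge1$,
\begin{equation}\label{uns}
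3N_2(n)+2N_1(n)-N_0(n)=\tfrac14\,r_3(2n).
\end{equation}
\end{lemma}
\begin{proof}
Consider the triples $(x,y,z)$ of nonnegative integers with $xy+yz+zx=2n$. Such a triple has at most one zero entry and at most one odd entry. Give it weight $1/2$ if it has a zero entry, and weight $1$ otherwise. Let $S_0$ and $S_1$ be the total weights of the triples with no odd entry and with one odd entry, respectively. Then \eqref{ac} says that $r_3(2n)=4(S_1-S_0)$.

The substitution $(x,y,z)=(k,2r,2r+2l)$ gives $xy+yz+zx=2Q(r,k,l)$. It is a bijection from the solutions of $Q=n$ onto the triples with $y$ and $z$ even and $y\le z$. Moreover, $w(r,k,l)$ is the total weight of the set $\{(x,y,z),(x,z,y)\}$. Separating the cases of even and odd $k$, we obtain
\begin{equation*}
N_0(n)+N_1(n)=S_0,\qquad N_1(n)+N_2(n)=\tfrac13S_1,
\end{equation*}
and \eqref{uns} follows.
\end{proof}

Let $\mu(n)$ be the number of pairs of positive odd integers $r,k$ with $k^2+4rk+2r^2=n$. In the next lemma the two sides may be halves of integers, and a congruence means that their difference lies in $8\mathbb Z$.

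\begin{lemma}\label{signed}
For odd $n\geq1$, and for all $m\ge1$,
\begin{align}
c(n)&\equiv\tfrac1{12}\,r_3(2n)+4\mu(n)\pmod8,\label{codd}\\
c(2m)&\equiv-\tfrac14(-1)^mr_3(m)+4\lambda(m)\pmod8.\label{ceven}
\end{align}
\end{lemma}
\begin{proof}
Let $N_j'$ denote the part of $N_j$ that comes from odd $r$.

For odd $n$ we have $c(n)=N_2(n)-2N_2'(n)$. Every triple counted by $N_2'(n)$ has weight $2$. Interchanging $k$ and $l$ pairs off all of these triples except the $\mu(n)$ with $k=l$. Hence $N_2'(n)\equiv2\mu(n)\pmod4$, and \eqref{codd} follows from \eqref{uns}.

Now consider $Q=2m$. If $k$ and $l$ are even, then $r\equiv m\pmod2$. Therefore
\begin{equation}\label{csplit}
c(2m)=(-1)^mN_0(2m)+2N_1(2m)-4N_1'(2m).
\end{equation}
The triples counted by $N_1'(2m)$ have weight $2$, except those with $l=0$, which have weight $1$. The latter correspond to the factorizations $m=r(r+k)$ with $r$ and $k$ odd. Thus
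\begin{equation*}
N_1'(2m)\equiv\lambda(m)\pmod2.
\end{equation*}
By \eqref{uns} and \eqref{r3}, we have $2N_1(2m)-N_0(2m)=r_3(m)/4$. For odd $m$, \eqref{csplit} now gives \eqref{ceven}. For even $m$ it gives
\begin{equation*}
c(2m)\equiv-\tfrac14r_3(m)+4N_1(2m)+4\lambda(m)\pmod8,
\end{equation*}
and it remains to prove that $N_1(2m)$ is even.

The triples counted by $N_1(2m)$ have weight $2$ unless $r=0$ or $l=0$, in which case they have weight $1$. Those with $r=0$ correspond to the odd divisors $k$ of $m$. Those with $l=0$ correspond to the unordered factorizations $m=r(r+k)$ into two factors of opposite parity. As $m$ is even, these too are in bijection with the odd divisors of $m$. So $N_1(2m)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put
\begin{equation*}
R:=\sum_{n=1}^\infty\mu(n)q^n+\sum_{m=1}^\infty\lambda(m)q^{2m}.
\end{equation*}
By Theorem \ref{ternary}, Lemma \ref{signed} and \eqref{r3},
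\begin{align*}
(1+2T)\Pw(q)&\equiv-\frac T2-\frac{(1+2T)^3-1}{4}+q\phi(q^2)\psi(q^4)^2+4R\\
&=-2T-3T^2-2T^3+q\phi(q^2)\psi(q^4)^2+4R\pmod8.
\end{align*}
We divide by the unit $1+2T$ of $\mathbb Z[[q]]$, using
\begin{gather*}
(1+2T)(-2T+T^2+4T^3)\equiv-2T-3T^2-2T^3\pmod8,\\
\phi(q^2)=1+2T+4q^2\psi(q^{16}),\qquad\psi(q^4)^2\equiv\psi(q^8)\pmod2.
\end{gather*}
The result is
\begin{equation}\label{series8}
\Pw(q)\equiv-2T+T^2+4T^3+q\psi(q^4)^2+4q^3\psi(q^8)\psi(q^{16})+4R\pmod8.
\end{equation}

We begin with the odd powers of $q$. By \eqref{theta} and \eqref{binary}, together with the classical identity $\phi(q)\psi(q^2)=\psi(q)^2$,
\begin{equation*}
q\psi(q^4)^2=\sum_{n\equiv1\,(4)}\rho_{-4}(n)q^n,\qquad
q^3\psi(q^8)\psi(q^{16})=\sum_{\substack{a,b\geq1\\ a,b\text{ odd}}}q^{a^2+2b^2}=\frac12\sum_{n\equiv3\,(8)}\rho_{-8}(n)q^n.
\end{equation*}
Since $k^2+4rk+2r^2=(k+2r)^2-2r^2$, we have $\mu(n)=0$ unless $n\equiv7\pmod8$. For such $n$, every solution of $x^2-2y^2=n$ has $x$ and $y$ odd, so that \eqref{real} gives $\mu(n)=\rho_8(n)/2$. This proves \eqref{f1}. It also shows that $\pw(n)$ is congruent to $2\rho_{-8}(n)$ for $n\equiv3\pmod8$, and to $2\rho_8(n)$ for $n\equiv7\pmod 8$. Now \eqref{f3} follows from Lemma \ref{chars}.

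For the even powers, write $-2T+T^2=(T+T^2)-3T$. By \eqref{binary},
\begin{equation*}
T+T^2=\sum_{m=1}^\infty(-1)^m\rho_{-4}(m)q^{2m},
\end{equation*}
and, modulo $8$,
\begin{equation*}
4T^3\equiv4\sum_{a,b\ge1}q^{2(a^2+2b^2)}=2\sum_{m=1}^\infty\rho_{-8}(m)q^{2m}-2\sum_{a=1}^\infty\big(q^{2a^2}+q^{4a^2}\big).
\end{equation*}
The last sum and $-3T$ together contribute $1$, $-5$ or $-2$ to the coefficient of $q^{2m}$, according as $m$ is an odd square, an even square or twice a square. This is $\epsilon(m)$ modulo $8$, and \eqref{f2} follows.
\end{proof}

\noindent\textbf{Remark.} For $m=1,\dots,12$, the values of $\pw(2m)$ are
\begin{equation*}
2,\ 5,\ 12,\ 26,\ 46,\ 88,\ 152,\ 253,\ 414,\ 662,\ 1028,\ 1580.
\end{equation*}
Their residues $2,5,4,2,6,0,0,5,6,6,4,4$ agree with \eqref{f2}.

\medskip
An odd prime that divides $n$ exactly once contributes a factor $0$ or $2$ to each of $d(n)$, $\rho_{-4}(n)$ and $\rho_{-8}(n)$, and forces $\epsilon(n)=0$. Also $\lambda(m)=0$ for odd $m$. We therefore have the following consequence of Theorem \ref{formula}.

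\begin{lemma}\label{generic}
Suppose that at least three odd primes divide $n$ exactly once. If $4\nmid n$, then $8\mid\pw(n)$. If $n=2m$ with $m$ even, then
\begin{equation*}
\pw(n)\equiv4\lambda(m)=4\cdot\#\{t\mid m:\ t\text{ odd},\ t<\sqrt m\}\pmod8.
\end{equation*}
\end{lemma}

\section{The complexity of $\pw(n)$ modulo $8$}\label{complexity}
We prove Theorem \ref{hard} here. The first lemma is a variant of the usual reduction from satisfiability to the subset sum problem.

\begin{lemma}\label{subset}
From a $3$-CNF formula $\Phi$ one can compute in polynomial time positive integers $a_1,\dots,a_s$, $b\le\sum a_i$ and $h\le s$ such that
\begin{equation*}
\#\Phi=\#\Big\{S\subseteq\{1,\dots,s\}:\ |S|=h,\ \sum_{i\in S}a_i=b\Big\}.
\end{equation*}
\end{lemma}
\begin{proof}
We use decimal numbers with one digit for each variable and two digits for each clause. Digits that are not mentioned are $0$. For each literal, take the number with $1$ in the digit of its variable and $1$ in the first digit of each clause containing it. For each clause, take three numbers, whose two digits for that clause are $(0,1)$, $(1,1)$ and $(2,1)$. Let $b$ have the digit $1$ for each variable and the digits $(3,1)$ for each clause. Let $h$ be the number of variables plus the number of clauses.

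No column has sum greater than $6$, so there are no carries. A subset with sum $b$ thus consists of one literal for each variable and one of the three numbers for each clause. In particular it has $h$ elements. A choice of literals extends to such a subset if and only if every clause contains a chosen literal, and the extension is then unique.
\end{proof}

\begin{lemma}\label{primes}
Fix $A$. There is a constant $K_0$ with the following property. If $u\ge K_0$ and $\exp(-u^{1/3})\le\eta\le1$, then the interval $(e^u,e^{u+\eta}]$ contains at least $(e^{u+\eta}-e^u)/(4Au)$ primes congruent to $1$ modulo $A$.
\end{lemma}
\begin{proof}
The main term supplied by \eqref{pnt} is at least $(e^{u+\eta}-e^u)/(A(u+1))$. The error term is $O_A(e^{u-c\sqrt u})$, which is $o(\eta e^u/u)$ as $u\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Put $m_0=B/2$, an even number. Given $\Phi$, take $a_1,\dots,a_s,b,h$ from Lemma \ref{subset}, and set
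\begin{gather*}
\delta=\frac{1}{4(a_1+\dots+a_s)},\qquad\eta=\frac{\delta}{4(s+4)},\qquad K=\lceil K_0\rceil+B+\lceil\log_2(1/\eta)\rceil^3,\\
U=\log m_0+\sum_{i=1}^s(K+\delta a_i),\qquad W=hK+\delta b,
\end{gather*}
where we may assume $K_0\geq0$. Note that $0<W\le U$ and $U\ge K\ge\log m_0+4$. Choose distinct primes $p_1,\dots,p_s,R_1,R_2,P_1,P_2$, all congruent to $1$ modulo $A$, whose logarithms exceed the following values by at most $\eta$:
\begin{equation*}
\begin{array}{c|c|c|c|c}
p_i&R_1&R_2&P_1&P_2\\ \hline
K+\delta a_i&3U&2U+2W&10U&10U+\delta
\end{array}
\end{equation*}
Each value is at least $K$, and is bounded by a polynomial in the length of $\Phi$. By Lemma \ref{primes}, we can find these primes in expected polynomial time by sampling integers from the corresponding intervals and applying a deterministic primality test \cite{aks}. They all exceed $B$. Put
\begin{equation*}
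M=m_0\,p_1\cdots p_s\,R_1R_2,\qquad m=MP_1P_2,\qquad n=2m.
\end{equation*}
Then $n\equiv B\pmod A$, and the factorization of $n$ is known. By Lemma \ref{generic}, the congruence \eqref{encode} will follow once we prove that $\lambda(m)\equiv\#\Phi\pmod2$.

The $s+4$ errors in the logarithms add up to at most $\delta/4$. In particular $\log M\le8U+1$, so that $M<P_1<P_2$, and
\begin{equation}\label{window}
\tfrac34\delta<\log(P_2/P_1)<\tfrac54\delta.
\end{equation}
The odd divisors of $m$ are the numbers $t$, $tP_1$, $tP_2$ and $tP_1P_2$, where $t$ runs through the odd divisors of $M$. All those of the first kind are less than $\sqrt m$, and their number is even because $R_1$ divides $M$ exactly once. All those of the last kind exceed $\sqrt m$. The pair $tP_1,tP_2$ contributes an odd number to $\lambda(m)$ precisely when $tP_1<\sqrt m<tP_2$, that is, when
\begin{equation}\label{central}
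|2\log t-\log M|<\log(P_2/P_1).
\end{equation}
Let us call a divisor $t$ of $M$, odd or even, \emph{central} if it satisfies \eqref{central}. We have shown that $\lambda(m)$ has the same parity as the number of odd central divisors.

A divisor $t$ is central if and only if $M/t$ is. If neither $R_1$ nor $R_2$ divides $t$, then
\begin{equation*}
\log t-\log(M/t)\le(U+1)-5U<-1,
\end{equation*}
so $t$ is not central. Hence the central divisors fall into pairs $\{t,M/t\}$ in which
\begin{equation*}
t=R_1f\prod_{i\in S}p_i,\qquad f\mid m_0,\quad S\subseteq\{1,\dots,s\}.
\end{equation*}
For any $t$ of this shape, $2\log t-\log M$ differs by at most $\delta/4$ from $2X$, where
\begin{equation*}
X=(|S|-h)K+\log f+\delta\Big(\sum_{i\in S}a_i-b\Big).
\end{equation*}
The last term in $X$ has absolute value at most $1/4$, and $\delta\le1/4$. If $|S|\ne h$, then $|X|\ge K-\log m_0-1/4>\delta$. If $|S|=h$ and $f>1$, then $|X|\ge\log2-1/4>\delta$. If $|S|=h$ and $f=1$, then $X$ is an integral multiple of $\delta$. In view of \eqref{window}, it follows that $t$ is central if and only if
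\begin{equation*}
f=1,\qquad|S|=h,\qquad\sum_{i\in S}a_i=b.
\end{equation*}
So there are exactly $\#\Phi$ pairs. In each of them $t$ is odd, while $M/t$ is divisible by the even number $m_0$. The number of odd central divisors is therefore $\#\Phi$, and \eqref{encode} is proved.

It remains to prove the last two assertions. Every term in Theorem \ref{formula} other than $4\lambda$ can be computed in polynomial time from the factorization of $n$, and this term vanishes if $4\nmid n$. Moreover, $\lambda$ counts pairs $(a,b)$ satisfying a condition that can be checked in polynomial time. Hence the problem always lies in $\PP$, and it is solvable in polynomial time on a progression without multiples of $4$. If the progression has difference $A$ and contains a positive multiple $B$ of $4$, then \eqref{encode} gives the required reduction.
\end{proof}

\section{Congruences for $\pw(n)$}\label{cong}
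\subsection{Proof of Theorem \ref{class}}
If $4\mid B$, apply Theorem \ref{hard} to a formula with exactly one satisfying assignment. We obtain a term of the progression at which $\pw\equiv4\pmod8$. So we may assume that $e:=v_2(B)\le1$. Every term $N$ of the progression then has the form
\begin{equation*}
N=2^em,\qquad m=gu,\qquad\gcd(u,2g)=1,
\end{equation*}
and $\kappa=1$ if and only if $u$ is a square for some term.

Suppose that $e=1$ and that $m$ is not a square. By \eqref{f2} and Lemma \ref{chars},
\begin{equation}\label{twice}
\pw(2m)\equiv\rho_{-4}(m),\quad2d(m),\quad-\rho_{-4}(m),\quad0\pmod8
\end{equation}
for $m\equiv1,3,5,7\pmod8$, respectively. The last case gives (a).

Next suppose that $e=1$ and that $m$ is a square for some term. Then $B\equiv2\pmod{16}$, the number $g$ is a square, and $\kappa=1$, so (c) fails. The congruence fails as well. Indeed, take a prime $\ell\equiv1\pmod A$ not dividing $m$, and put $Y=2\rho_{-8}(m)-\rho_{-4}(m)$. By \eqref{f2},
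\begin{equation*}
\pw(2m)\equiv1+Y,\qquad\pw(2m\ell^2)\equiv1+3Y\pmod8,
\end{equation*}
and these cannot both vanish because $Y$ is odd.

In all the remaining cases we use \eqref{f1}, \eqref{f3} and \eqref{twice}. For $B$ as in (b), the congruence holds if and only if $4\mid d(g)d(u)$ for every term. For $B$ as in (c), it holds if and only if $8\mid\rho_{-4}(g)\rho_{-4}(u)$ for every term. By Lemma \ref{chars}, both $d(u)$ and $\rho_{-4}(u)$ are always divisible by $\kappa$. Hence the stated conditions are sufficient. If $\kappa=1$, a term for which $u$ is a square shows that they are also necessary.

Finally, let $\kappa=2$. Let $A_1$ be the product of $\ell^{v_\ell(A)}$ over the primes with $v_\ell(B)\ge v_\ell(A)$, and put $A_2=A/(2^egA_1)$. Both $A_1$ and $B/(2^eg)$ are coprime to $A_2$. By Dirichlet's theorem there is a prime $p\nmid A$ with
\begin{equation*}
A_1^2\,p\equiv B/(2^eg)\pmod{A_2}.
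\end{equation*}
Then $2^egA_1^2p$ is a term of the progression. For it we have $u=A_1^2p$, so that $d(u)\equiv2\pmod4$. This proves necessity in (b). In (c) we may assume that $\rho_{-4}(g)\ne0$, and then $g\equiv1\pmod4$ by Lemma \ref{chars}. As $m\equiv1\pmod4$, we get $p\equiv1\pmod4$ and $\rho_{-4}(u)\equiv2\pmod4$. This proves necessity in (c).\qed

\subsection{Proof of Theorem \ref{density}}
Fix $z$, and consider the integers $n\in(x,2x]$ that are divisible exactly once by at least three odd primes not exceeding $z$. Since $\sum1/p$ diverges, their proportion tends, as $x\to\infty$, to a limit that approaches $1$ as $z\to\infty$. It therefore suffices to show that only $o(x)$ of them have $8\nmid\pw(n)$.

By Lemma \ref{generic}, such an integer is of the form $n=2m$ with $m$ even and $\lambda(m)$ odd. Let $p\le z$ be an odd prime that divides $m$ exactly once. The odd divisors of $m$ fall into pairs $\{t,tp\}$, and since $\lambda(m)$ is odd, some pair satisfies $t<\sqrt m\le tp$. Thus $m\le x$ has a divisor in $(\sqrt x/(2z),\sqrt x\,]$. This range is covered by $O(\log z)$ intervals $(y,2y]$, so \eqref{ford} shows that there are $o(x)$ such integers $m$.\qed

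\section{Concluding remarks and some open problems}\label{conclude}
Our results settle the behavior of $\pw(n)$ modulo $8$, and the hardness in Theorem \ref{hard} carries over to computing it modulo any multiple of $8$. They do not amount to a general theory of congruences for mock modular forms of higher depth. The proofs depend on the congruence $\phi(-q^2)\equiv1\pmod2$ and on an involution, and they give no information for odd moduli.

\medskip
\textbf{Problem 1.} Prove that $\pw(n)$ satisfies no congruence $\pw(An+B)\equiv0\pmod\ell$ for an odd prime $\ell$.

\medskip
Modulo $16$, the signs in \eqref{cn} matter throughout the region of summation, and our reduction to double sums is no longer available.

\medskip
\textbf{Problem 2.} Do the integers $n$ with $16\nmid\pw(n)$ have positive density?

\end{document}
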